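# A short proof of Zhou's inequalities for convex equipotential surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved two sharp integral inequalities comparing curvature with field strength on the level surfaces of the capacitary potential and of the Green's function of a convex body in $\mathbb R^3$. We deduce both, with their equality cases, from one pointwise divergence identity, which is read off from a $3\times3$ matrix. No curvature evolution equation is needed. The same computation extends the inequalities from the weight $|\nabla u|^{-1}$ to all weights $|\nabla u|^p$ with $-1\le p\le1$.

## 1. Introduction

Let $B\subset\mathbb R^3$ be a bounded convex domain with smooth boundary, and write $r=|x|$. We consider two harmonic functions $u$, both smooth up to $\partial B$.

* **Exterior case.** The function $u$ is harmonic outside $\overline B$ and constant on $\partial B$, and $u\sim c/r$ at infinity with $c>0$.
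* **Interior case.** Here $0\in B$, and $u$ is the Green's function of $B$ with pole $0$. Thus $u=0$ on $\partial B$, and $u-c/r$ is harmonic in $B$, where $c=1/(4\pi)$.

Put $E=|\nabla u|$ and $n=-\nabla u/E$. Let $k_1,k_2$ be the principal curvatures of the level surfaces, positive on a sphere with outward normal $n$. Let $H=(k_1+k_2)/2$ and $K=k_1k_2$, and define

$$
Q=4(H^2-K)-|n\times\nabla\log E|^2,\qquad F(\Sigma)=\int_\Sigma\frac QE\,dS .
$$

**Theorem 1** (Zhou [9, Theorem 1.1]). *Let $\Sigma$ be any level set of $u$, possibly $\partial B$.*

1. *In the exterior case $F(\Sigma)\ge0$, with equality if and only if $\partial B$ is a sphere.*
2. *In the interior case $F(\Sigma)\le0$, with equality if and only if $\partial B$ is a sphere centered at $0$.*

### Previous work

The only earlier proof I know is Zhou's. It shows that $F$ is monotone in the level and tends to zero at infinity or at the pole.

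To compute the derivative of $F$, Zhou introduces curvilinear coordinates and derives evolution equations for the second fundamental form, for $H$ and for $K$. These are combined with formulas of Minkowski and Weatherburn to compute $\Delta n$, $\Delta\log E$ and $\Delta(n/E)$, and a vector Green identity is then applied. The limit at infinity is found by parametrizing the level surfaces of a monopole plus a dipole. The equality cases use strict convexity of the level surfaces [5] and the classification of umbilic surfaces.

Zhou also mentions two alternatives without carrying them out: direct differentiation using the evolution equations, as in the planar case [10], and a reformulation by support functions.

### What is new

We keep Zhou's idea of comparing $\Sigma$ with level sets near infinity or the pole, and simplify each step.

* The monotonicity follows from a pointwise identity (Lemma 2), proved in Cartesian coordinates with none of the machinery above. Its integrated form is equivalent, by the coarea formula, to Zhou's derivative formula.
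* A translation removes the dipole, and one estimate then gives both limits.
* Both equality cases follow from conservation of $x\times n$ along straight field lines. Neither the strict convexity theorem nor the classification of umbilic surfaces is used.

The proof occupies Sections 2 and 3 and assumes no result of [9]. Section 4 gives an extension to other weights, which I have not found in the literature.

### Background

Apart from textbook facts about harmonic functions, we use one classical theorem. It is also quoted in [9], in a stronger form.

**Convexity theorem** (Gabriel [4], Lewis [6]; for the exterior case see also [2, Lemma 4.4]). *Extend $u$ over $B$ by its boundary value in the exterior case, and put $u(0)=+\infty$ in the interior case. Then every set $\{u\ge t\}$ is convex.*

It follows that $E>0$. On $\partial B$ this is Hopf's lemma. Any other point with $u=t$ lies on the boundary of $\{u\ge t\}$, by the strong maximum principle, and Hopf's lemma applies in a small ball tangent there to a supporting plane from outside. Thus every level set is a smooth closed surface with outward normal $n$, and

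$$
k_1\ge0,\qquad k_2\ge0. \tag{1}
$$

## 2. The divergence identity

This section is local and applies to any harmonic function with $E>0$. Let

$$
b=\nabla\log E,\qquad N=(\partial_jn_i)_{ij},\qquad h=k_1+k_2,
$$

and let $a$ be the part of $b$ tangent to the level surface.

At a given point, choose right-handed Cartesian axes with $e_3=n$ and with $e_1,e_2$ principal directions. The third row of $N$ vanishes there, because $|n|=1$. The matrix $N+nb^{T}=-\nabla^2u/E$ is symmetric and trace-free. Therefore

$$
N=\begin{pmatrix}k_1&0&a_1\\0&k_2&a_2\\0&0&0\end{pmatrix},
\qquad b=(a_1,\,a_2,\,-h). \tag{2}
$$

In this notation

$$
Q=h^2-4K-|a|^2=(k_1-k_2)^2-|a|^2 .
$$

Set

$$
q=-\,b\cdot Nb=k_2a_1^2+k_1a_2^2 .
$$

Since the point was arbitrary, (2) shows that everywhere

$$
a=(n\cdot\nabla)n,\qquad b=(n\cdot\nabla)n-(\operatorname{div}n)\,n. \tag{3}
$$

Take the divergence of the second equation. The second derivatives of $n$ cancel, leaving

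$$
\operatorname{div}b=\operatorname{tr}(N^2)-(\operatorname{tr}N)^2=-2K. \tag{4}
$$

We use two standard vector fields. The first is the Rellich field

$$
R=2(n\cdot b)\,b-|b|^2n .
$$

The second is the field $Z$ whose flux form is the pull-back of the area form of $S^2$ under the map $n$:

$$
Z\cdot(v\times w)=n\cdot(Nv\times Nw)\qquad(v,w\in\mathbb R^3).
$$

The pull-back of a closed form is closed, so $\operatorname{div}Z=0$.

**Lemma 2.** *The field $V=R-4Z$ satisfies*

$$
V\cdot n=Q,\qquad \operatorname{div}\frac VE=-\frac{6q}{E}.
$$

*Proof.* The columns of $N$ in (2) give $Z=(-k_2a_1,\,-k_1a_2,\,K)$. Hence

$$
\begin{aligned}
R\cdot n&=h^2-|a|^2, &\qquad R\cdot b&=-h|b|^2,\\
Z\cdot n&=K, & Z\cdot b&=-q-hK.
\end{aligned} \tag{5}
$$

This proves $V\cdot n=Q$. In $\operatorname{div}R$, the terms $2b_in_j\partial_ib_j$ and $-2n_ib_j\partial_ib_j$ cancel, because $b$ is a gradient. So (4) and (5) give

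$$
\operatorname{div}R=2(n\cdot b)\operatorname{div}b+2\,b\cdot Nb-h|b|^2=4hK-2q+R\cdot b .
$$

Since $\nabla(1/E)=-b/E$ and $\operatorname{div}Z=0$,

$$
E\operatorname{div}\frac VE=\operatorname{div}R-R\cdot b+4\,Z\cdot b=(4hK-2q)-4(q+hK)=-6q.\qquad\square
$$

## 3. Proof of Theorem 1

By *the end* we mean infinity in the exterior case and the pole in the interior case.

**Step 1: behavior at the end.** In the exterior case, $u=c/r+d\cdot x/r^3+O(r^{-3})$ for some vector $d$. Move the origin to $d/c$, which removes the dipole term. Then $u-c/r$ is harmonic and $O(r^{-3})$ near infinity, so its first and second derivatives are $O(r^{-4})$ and $O(r^{-5})$. In the interior case, $u-c/r$ is smooth at $0$.

Put $\varepsilon=r^{-2}$ in the exterior case and $\varepsilon=r^2$ in the interior case. In both cases, near the end,

$$
-\frac{r^2}{c}\nabla u=\frac xr+\eta,\qquad |\eta|+r|\nabla\eta|=O(\varepsilon).
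$$

Normalizing this vector and differentiating gives

$$
E\sim \frac c{r^2},\qquad n=\frac xr+O(\varepsilon),\qquad N=\frac{I-nn^T}{r}+O(\varepsilon/r). \tag{6}
$$

Comparing with (2), we get

$$
k_i=\frac{1+O(\varepsilon)}r,\qquad a=O(\varepsilon/r),\qquad Q=O(\varepsilon^2/r^2). \tag{7}
$$

Thus $Q/E^2=O(\varepsilon^2r^2)$, which tends to $0$ in both cases. Every level set $\Sigma'$ carries the same flux $\int_{\Sigma'}E\,dS=4\pi c$. Hence, as $\Sigma'$ tends to the end,

$$
|F(\Sigma')|\le4\pi c\,\max_{\Sigma'}\frac{|Q|}{E^2}\longrightarrow0 .
$$

**Step 2: the inequalities.** By (1), $q\ge0$. Let $W$ be the region between $\Sigma$ and the end. Apply the divergence theorem to $V/E$ between $\Sigma$ and a level set $\Sigma'\subset W$, and let $\Sigma'$ tend to the end. Along $\Sigma$, the normal $n$ points into $W$ in the exterior case and out of $W$ in the interior case. Lemma 2, Step 1 and monotone convergence give

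$$
F(\Sigma)=6\int_W\frac qE\,dx\quad\text{(exterior)},\qquad
F(\Sigma)=-6\int_W\frac qE\,dx\quad\text{(interior)}. \tag{8}
$$

Both inequalities follow.

**Step 3: equality.** Suppose $F(\Sigma)=0$. Then $q=0$ on $W$ by (8). Near the end $k_1,k_2>0$ by (7), so $a=0$ there. By (3),

$$
(n\cdot\nabla)(x\times n)=n\times n+x\times a=0 .
$$

So near the end, $x\times n$ is constant along each field line (integral curve of $n$).

Every field line runs to the end in one direction. Indeed, $u$ changes along it at rate $E$, and $E$ has a positive lower bound between any two level sets. By (6), $x\times n=O(r\varepsilon)\to0$ at the end, so the constant is zero.

Therefore $x\times\nabla u=0$ near the end, and by analyticity on the whole connected domain of $u$. In particular $x$ is normal to $\partial B$, so $|x|^2$ is constant on this connected surface. Hence $\partial B$ is a sphere about the origin, which was moved only in the exterior case.

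Conversely, for such a sphere $u$ is radial. Then $k_1=k_2$ and $a=0$, so $F(\Sigma)=0$. $\square$

## 4. Other weights

**Theorem 3.** *For every $p\in[-1,1]$, Theorem 1 and its equality cases hold with $\int_\Sigma QE^p\,dS$ in place of $F(\Sigma)$.*

*Proof.* Let

$$
s=h(k_1-k_2)^2+k_1a_1^2+k_2a_2^2,
$$

which is nonnegative by (1). By (5), $V\cdot b=3q-s$. By Lemma 2, $\operatorname{div}V=V\cdot b-6q$. Hence

$$
\operatorname{div}(E^pV)=E^p\big(\operatorname{div}V+p\,V\cdot b\big)=-E^p\big[(1+p)s+3(1-p)q\big].
$$

The bracket is nonnegative, and where $k_1,k_2>0$ it can vanish only if $a=0$. By (6) and (7), $QE^{p-1}=O(\varepsilon^2r^{-2p})\to0$ at the end. So $\int_{\Sigma'}QE^p\,dS\to0$ as in Step 1, and Steps 2 and 3 apply to the field $E^pV$. $\square$

For $p=0$, the Gauss–Bonnet theorem turns the exterior inequality into

$$
\int_\Sigma H^2\,dS\ \ge\ 4\pi+\frac14\int_\Sigma|n\times\nabla\log E|^2\,dS .
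$$

This is Willmore's inequality for convex surfaces with an explicit remainder. In the interior case the inequality is reversed. A different quantitative Willmore inequality, also obtained from the capacitary potential, is due to Agostiniani and Mazzieri [1].

## Sources of the ingredients

Fields of the form $R$ originate in Rellich's identity [7]. Equation (4), which says $\Delta\log E=-2K$, is Proposition 3.1 of [9]. Our one-line derivation of it is the classical expression of $K$ as a divergence, which goes back to Weatherburn [8]. The field $Z$ is the usual integrand for the degree of a map to $S^2$. Replacing level-set monotonicity by a divergence identity is an established method, used for example by Cederbaum and Miehe [3] for Willmore's inequality.
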